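# A short proof of "flat implies smooth" for the thermal insulation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriventsov proved that the free boundary in the thermal insulation problem is a union of two $C^{1,\alpha}$ graphs wherever it is flat. We give a short proof, valid in every dimension and for quasiminimizers. We separate the two sheets by the values of the function, and show that each sheet bounds an almost minimizer of perimeter. The classical regularity theorem of De Giorgi and Tamanini then applies to one sheet at a time.

## 1. Introduction

Let $n\ge2$, $x=(x',x_n)$ and $Q_r=\{|x'|<r,\ |x_n|<r\}$. For $u\in SBV$, with jump set $J_u$ and traces $\overline u,\underline u$, put
$$
\mu_u(A)=\int_{J_u\cap A}(\overline u^2+\underline u^2)\,d\mathcal H^{n-1},\qquad F(u;A)=\int_A|\nabla u|^2+\mu_u(A).
$$
The thermal insulation functional is $F_1(u;A)=F(u;A)+\bar C\,|A\cap\{u>0\}|$.

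Fix $\delta\in(0,1)$ and $s>0$. A function $u\in SBV(\Omega)$ of locally finite energy is a *$\Lambda$-quasiminimizer* if $u\in\{0\}\cup[\delta,1/\delta]$ a.e. and
$$
F(u;B_\rho(x))\le F(w;B_\rho(x))+\Lambda\rho^{n-1+s}
$$
whenever $w\in SBV(\Omega)$ and $\{w\ne u\}\Subset B_\rho(x)\Subset\Omega$. A local minimizer of $F_1$ with values in $\{0\}\cup[\delta,1]$ is a quasiminimizer with $s=1$ and $\Lambda=\bar C|B_1|$.

We write $K=\overline{J_u}$. By (3) below and Morrey's lemma, $u$ is continuous off $K$.

**Theorem 1** (Kriventsov [K]). *There are $\varepsilon,\alpha>0$, depending only on $n,\delta,s$, with the following property. Let $u$ be a $\Lambda$-quasiminimizer in $Q_r$ with*
$$
r+\Lambda r^s\le\varepsilon,\qquad 0\in K,\qquad K\cap Q_r\subset\{|x_n|\le\varepsilon r\}.
$$
*Then in $Q_{r/2}$ the set $K$ is the union of the graphs of two functions $g_-\le g_+$ on $\mathbb R^{n-1}$, the function $u$ vanishes between the graphs, and*
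$$
\|r^{-1}g_\pm(r\,\cdot)\|_{C^{1,\alpha}}\le1 .
$$
*If one of $u(0,\pm r/2)$ is zero, then $g_-=g_+$. If in addition $u$ is a local minimizer of $F_1$, this function is $C^\infty$.*

This contains the main theorem of [K], Theorem 1.1. It also contains the version for quasiminimizers, [K, Theorem 14.1], which assumes a lower density bound for $K$ and smallness of $r^{-n-1}\int_{K\cap Q_{2r}}x_n^2\,d\mathcal H^{n-1}$. Under that density bound, a point of $K\cap Q_{3r/2}$ with $|x_n|>\varepsilon r$ would make this quantity at least $c\,\varepsilon^{n+1}$.

The bound written $\|g_\pm\|_{C^{1,\alpha}}\le1$ in [K] must be read at unit scale, as it is in [LM, Section 2]. To see why, let $n\ge3$ and let $G$ be the epigraph of a small non-affine solution of the minimal surface equation. For competitors $0\le w\le1$ we have $P(rG;B)\le|D(w^2)|(B)\le F(w;B)+|B|$. So $1_{rG}$ is a quasiminimizer with $s=1$ and $\Lambda=|B_1|$, while its unscaled seminorm grows like $r^{-\alpha}$.

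### Previous work

Existence of minimizers, the bound $u\ge\delta$ on $\{u>0\}$, and density estimates are due to Bucur and Luckhaus [BL] and to Caffarelli and Kriventsov [CK]. To my knowledge, the proof in [K] is the only proof of Theorem 1. Labourie and Milakis [LM] quote it in their proof that the singular set has dimension less than $n-1$.

That proof adapts the Mumford–Shah regularity theory of Ambrosio, Fusco and Pallara [AFP] to two sheets, and occupies thirteen sections. It uses:

- flatness and excess relative to a pair of planes, with two excess–flatness inequalities;
- a Lipschitz approximation by two graphs;
- separate decay theorems for energy and flatness;
- an iteration that tracks whether the sheets separate, and a final blow-up.

### What is new

The contribution of this paper is the proof. It needs no Lipschitz approximation, excess inequality, two-plane quantity or density lower bound for $K$. It uses no result of [K], [CK] or [BL], and no Mumford–Shah regularity theory. It rests on three observations.

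1. **Values are not isolated** (Lemma 3). If $u(x)>0$, then $|u-u(x)|<\sqrt\rho$ on a fixed fraction of $B_\rho(x)$. So every positive value taken in a thin slab is close to a value taken outside it. When the two sides carry different values, the range of $u$ has a gap, and this gap divides $\{u>0\}$ exactly into two sets. There are no holes or leftover pieces to estimate.
2. **The two sets decouple** (Lemma 4). By submodularity of perimeter, each is separately an almost minimizer. The error is the normalized $L^2$ oscillation of $u$, and one compactness argument shows that it decays (Lemma 5).
3. **Flatness makes the oscillation small** (Section 5). This follows by removing a thin double cone from $\{u>0\}$.

Several ingredients have precedents. Removing level sets and using the coarea formula is the method of [CK, Section 3], and [CK] also proves volume density bounds for components of $\{u>0\}$. The compactness argument for decay is in the style of [DCL]. A reduction to almost minimal boundaries appears in [GLV], for a Robin problem in which $u$ is continuous across the interface. The use of a blow-up and unique continuation to make the energy small, and the final bootstrap, follow [K, Sections 14–15].

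## 2. Classical tools

Constants $C,c>0$ are *universal*, meaning that they depend only on $n,\delta,s$. Sets of finite perimeter are identified up to Lebesgue null sets, and $\partial E$ denotes the support of $|D1_E|$. Inclusions between jump sets and reduced boundaries hold up to $\mathcal H^{n-1}$-null sets. The letter $H$ denotes an affine half-space, whose boundary may miss the ball under consideration.

We use the basic calculus of $BV$ functions [AFP, Chapter 3], Morrey's lemma [GT, Theorem 7.19], and linear Schauder theory [GT, L]. Submodularity of perimeter, applied to $E$ and the complement of $G$, gives for open $U$
$$
P(E\setminus G;U)+P(G\setminus E;U)\le P(E;U)+P(G;U).\tag{1}
$$
We also need three standard facts.

**(A) Regularity of almost minimal boundaries** (De Giorgi, Tamanini; see [T1, T2]). Let $U$ be a ball, and fix $\beta\in(0,1/2)$, $A\ge0$ and $\rho_0>0$. Suppose that sets $E_k$ satisfy
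$$
P(E_k;B_\rho(x))\le P(G;B_\rho(x))+A\rho^{n-1+2\beta}\tag{2}
$$
whenever $\rho\le\rho_0/2$ and $G\triangle E_k\Subset B_\rho(x)\Subset U$. Suppose also that $E_k\to\{x_n>h\}$ in $L^1(U)$ for some $h\in\mathbb R$. Then, for every ball $V\Subset U$, every $\alpha<\beta$ and all large $k$,
$$
E_k\cap V=\{x_n>g_k(x')\}\cap V,\qquad\text{where } g_k\to h\text{ in }C^{1,\alpha}(\mathbb R^{n-1}).
$$

Taking $A=0$ and arguing by contradiction, we obtain $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. If $G$ minimizes perimeter in $B_{1/2}$ and $\inf_H|(G\triangle H)\cap B_{1/2}|\le\varepsilon_0$, then $G$ is a *regular epigraph*. By this we mean that, after a rotation, $G\cap B_{1/4}=\{x_n>g(x')\}\cap B_{1/4}$ with $\|\nabla g\|_{C^{0,1/4}(\mathbb R^{n-1})}\le1$.

**(B) Compactness.** Let $E_k\to G$ in $L^1(B)$, where $B$ is a ball and the perimeters are bounded. Suppose $P(E_k;B)\le P(G';B)+o(1)$, uniformly over all $G'$ with $G'\triangle E_k\Subset B$. Then $G$ minimizes perimeter in $B$, and $P(E_k;V)\to0$ for every $V\Subset B\setminus\partial G$.

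This is the usual gluing argument. One glues a competitor for $G$ to $E_k$ along a sphere on which the traces converge, and uses lower semicontinuity. Taking $G$ itself as the competitor gives convergence of the perimeter measures.

**(C) The Neumann problem** [L]. Let $G$ be a regular epigraph, and let $z\in H^1(G\cap B_{1/4})$ satisfy $\int_G\nabla z\cdot\nabla\zeta=0$ for all $\zeta\in C^1_c(B_{1/4})$. Then $|\nabla z|\le C\|z\|_{H^1}$ in $G\cap B_{1/8}$. In particular,
$$
\operatorname{osc}_{G\cap B_\tau}z\le C\tau\|z\|_{H^1}\qquad\text{for }\tau\le1/32 .
$$

## 3. Values are not isolated

### Scaling

Put $F^\kappa(u;A)=\kappa^{-2}\int_A|\nabla u|^2+\mu_u(A)$. Let $\mathcal Q(\kappa,\lambda)$ be the class of $\lambda$-quasiminimizers in $B_1$, defined with $F^\kappa$ in place of $F$.

If $u$ is as in Theorem 1, then $u(r\,\cdot)\in\mathcal Q(\sqrt r,\Lambda r^s)$. All radii are now at most $1$, so we may decrease $s$ and assume $s\le1/2$. If $u\in\mathcal Q(\kappa,\lambda)$ and $B_\rho(x)\subset B_1$, then
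$$
u_{x,\rho}:=u(x+\rho\,\cdot)\in\mathcal Q(\kappa\sqrt\rho,\lambda\rho^s).
$$
In Sections 3 and 4, $u\in\mathcal Q(\kappa,\lambda)$ and $\kappa+\lambda$ is below a small universal constant. In particular $\kappa<\delta$.

### Elementary comparisons

Setting $u$ equal to zero in a ball gives
$$
\kappa^{-2}\int_{B_\rho(x)}|\nabla u|^2+\mathcal H^{n-1}(J_u\cap B_\rho(x))\le C\rho^{n-1}\qquad\text{for }B_\rho(x)\subset B_1.\tag{3}
$$
Hence, if $\psi\in SBV$, $|\psi|\le1/\delta$ and $J_\psi\subset J_u$, then for Borel sets $A\subset B_1$,
$$
\mu_{u+\psi}(A)\le\mu_u(A\cap J_{u+\psi})+C\|\psi\|_\infty.\tag{4}
$$

Let $E$ be a set of finite perimeter with $B_1\cap\partial^*E\subset J_u$, and let $\zeta\in C^1_c(B_1)$ with $\|\zeta\|_{C^1}\le1$. For $|t|\le1$, the competitor $u+t\kappa\zeta1_E$ and (4) give
$$
0\le2t\kappa^{-1}\int_E\nabla u\cdot\nabla\zeta+C(t^2+\kappa+\lambda).
$$
Taking $t=\pm\sqrt{\kappa+\lambda}$, we obtain
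$$
\Big|\kappa^{-1}\int_E\nabla u\cdot\nabla\zeta\Big|\le C\sqrt{\kappa+\lambda}.\tag{5}
$$

The next lemma uses the feature that distinguishes $F$ from the Mumford–Shah functional: each side of a jump is paid for separately.

**Lemma 2.** *Let $\psi\in SBV(B_1)$ have compact support, with $0\le\psi\le1$, $\psi=0$ on $\{u=0\}$ and $J_\psi\subset J_u$. Then*
$$
\kappa^{-2}\int\psi|\nabla u|^2+\|\psi\|_{L^{n/(n-1)}}\le C\int|\nabla\psi|+C\lambda .
$$

Note that only the absolutely continuous part of $D\psi$ appears on the right.

*Proof.* Let $A\Subset B_1$ be a set of finite perimeter contained in $\{u>0\}$. Compare $u$ with $u1_{B_1\setminus A}$. This removes the Dirichlet energy in $A$, and it does not increase the surface energy off $\partial^*A$.

On $\partial^*A\cap J_u$, the inner trace, which is at least $\delta$, is replaced by $0$. So the surface density drops there by at least $\delta^2$. On $\partial^*A\setminus J_u$, it rises by at most $\delta^{-2}$. Thus
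$$
\kappa^{-2}\int_A|\nabla u|^2+\delta^2\mathcal H^{n-1}(\partial^*A\cap J_u)\le\delta^{-2}\mathcal H^{n-1}(\partial^*A\setminus J_u)+\lambda,
$$
and therefore
$$
\kappa^{-2}\int_A|\nabla u|^2+P(A)\le C\,P(A;B_1\setminus J_u)+C\lambda .
$$
Apply this to $A=\{\psi>t\}$ and integrate over $t\in(0,1)$. By the coarea formula, the two perimeters become $|D\psi|(B_1)$ and $|D\psi|(B_1\setminus J_u)=\int|\nabla\psi|$. The Sobolev inequality in $BV$ finishes the proof. ∎

**Lemma 3.** *For a.e. $x\in\{u>0\}$ and every ball $B_\rho(x)\subset B_1$,*
$$
m(\rho):=\rho^{-n}\big|\{y\in B_\rho(x):|u(y)-u(x)|<\kappa\sqrt\rho\}\big|\ge c .
$$

*Proof.* Let $b\ge\delta$. Choose cutoff functions with values in $[0,1]$ as follows:

- $\varphi\in C^1_c(B_1)$, with $\varphi=1$ on $B_{1/2}$ and $|\nabla\varphi|\le4$;
- $h\in C^1_c(b-\kappa,b+\kappa)$, with $h(t)=1$ for $|t-b|\le\kappa/\sqrt2$ and $|h'|\le4/\kappa$.

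Apply Lemma 2 to $\psi=(\varphi\,h(u))^2$. Since $|\nabla\psi|\le8\sqrt\psi\,(1+|\nabla u|/\kappa)$, Young's inequality gives
$$
C|\nabla\psi|\le\kappa^{-2}\psi|\nabla u|^2+C'1_{\{|u-b|<\kappa\}}.
$$
The gradient term is absorbed, leaving
$$
\big|B_{1/2}\cap\{|u-b|<\kappa/\sqrt2\}\big|^{\frac{n-1}n}\le C\big|B_1\cap\{|u-b|<\kappa\}\big|+C\lambda .
$$

Use this for $u_{x,\rho}$ with $b=u(x)$. It shows that $M(\rho)=m(\rho)+\lambda\rho^s$ satisfies
$$
M(\rho/2)\le\big(CM(\rho)^{\frac1{n-1}}+2^{-s}\big)M(\rho).
$$
So there is a universal $c>0$ such that $M(\rho)\le2c$ implies $M(2^{-j}\rho)\to0$.

On the other hand, $u$ is approximately differentiable at a.e. $x$ [AFP, Theorem 3.83]. At such a point the mean of $|u-u(x)|$ over $B_\rho(x)$ is $O(\rho)$, so $m(\rho)\to|B_1|$ as $\rho\to0$. Hence $M(\rho)>2c$ for every admissible $\rho$. Since we may assume $\lambda\le c$, the lemma follows. ∎

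## 4. Functions with a gap in their range

A pair of sets $(E_1,E_2)$ **splits** $u$ if, within $B_1$:

- $\{u>0\}$ is the disjoint union of $E_1$ and $E_2$;
- the values of $u$ on $E_1$ and on $E_2$ lie in two intervals at distance at least $\kappa$ from each other.

Either set may be empty. Each $1_{E_i}$ is then a smooth function of $u$. So $E_i$ has finite perimeter and $\partial^*E_i\subset J_u$ in $B_1$. The rescaled pair splits every $u_{x,\rho}$.

We measure oscillation and flatness by
$$
e(x,\rho)=\frac1{\kappa^2\rho^{n+1}}\sum_{i=1}^2\min_{t\in\mathbb R}\int_{E_i\cap B_\rho(x)}(u-t)^2+\big(\kappa\sqrt\rho+\lambda\rho^s\big)^{1/2},
$$
$$
f(x,\rho)=\max_{i=1,2}\ \inf_H\ \rho^{-n}|(E_i\triangle H)\cap B_\rho(x)| .
$$
These equal the quantities $e(0,1)$ and $f(0,1)$ computed for $u_{x,\rho}$.

Let $a_i$ be the mean of $u$ on $E_i\cap B_1$, with $a_i=\delta$ if that set is empty. Put $a=a_11_{E_1}+a_21_{E_2}$ and $v=u-a$. Then $\nabla v=\nabla u$, $J_v\subset J_u$, and
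$$
e:=e(0,1)=\kappa^{-2}\int_{B_1}v^2+\sqrt{\kappa+\lambda}.
$$

**Lemma 4.** *Suppose $(E_1,E_2)$ splits $u$ and $e\le1$. Then*
$$
\kappa^{-2}\int_{B_{1/2}}|\nabla u|^2+\mathcal H^{n-1}\big(B_{1/2}\cap J_u\setminus(\partial^*E_1\cup\partial^*E_2)\big)\le Ce,\tag{6}
$$
$$
\kappa^{-2}\|v\|^2_{L^{2n/(n-1)}(B_{1/4})}\le Ce,\tag{7}
$$
$$
P(E_i;B_{1/2})\le P(G;B_{1/2})+Ce\qquad\text{whenever }G\triangle E_i\Subset B_{1/2}.\tag{8}
$$

*Proof.* For a.e. $x\in E_i\cap B_{3/4}$, Lemma 3 gives a set of measure at least $c$ on which $|u-u(x)|<\kappa/2$. Because of the gap, this set lies in $E_i$. Averaging over it gives $|u(x)-a_i|\le\kappa/2+C\|v\|_{L^2(B_1)}$. Hence
$$
|v|\le C_0\kappa\quad\text{in }B_{3/4},
$$
with $C_0$ universal.

*Proof of (6).* Take a cutoff $\varphi\in C^1_c(B_{3/4})$ equal to $1$ on $B_{1/2}$, and set $\tilde u=u-\varphi^2v$. Then $\tilde u=a$ in $B_{1/2}$. By Cauchy–Schwarz,
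$$
|\nabla\tilde u|^2=|(1-\varphi^2)\nabla u-2\varphi v\nabla\varphi|^2\le(1-\varphi^2)|\nabla u|^2+4v^2|\nabla\varphi|^2 .
$$
Together with (4), this gives
$$
F^\kappa(\tilde u;B_{3/4})+\kappa^{-2}\int_{B_{1/2}}|\nabla u|^2+\mu_u(B_{1/2}\setminus J_a)\le F^\kappa(u;B_{3/4})+Ce.\tag{9}
$$
Now $F^\kappa(u;B_{3/4})\le F^\kappa(\tilde u;B_{3/4})+\lambda$, the density of $\mu_u$ on $J_u$ is at least $\delta^2$, and $J_a\subset\partial^*E_1\cup\partial^*E_2$. This proves (6).

*Proof of (7).* Apply Lemma 2 to $\psi=\zeta v^2/(C_0\kappa)^2$, where $\zeta\in C_c^1(B_{1/2})$ is a cutoff equal to $1$ on $B_{1/4}$. By (6),
$$
\int|\nabla\psi|\le C\kappa^{-2}\int_{B_{1/2}}(v^2+|\nabla u|^2)\le Ce .
$$

*Proof of (8).* Write $P$ for perimeter in $B_{1/2}$. Let $G_1,G_2$ be disjoint sets of finite perimeter with $G_i\triangle E_i\Subset B_{1/2}$. Let $w=a_11_{G_1}+a_21_{G_2}$ in $B_{1/2}$, and $w=\tilde u$ elsewhere. By (9) and quasiminimality, $F^\kappa(\tilde u;B_{3/4})\le F^\kappa(w;B_{3/4})+Ce$. Cancelling the common part, we get
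$$
\sum_ia_i^2P(E_i)=\mu_a(B_{1/2})\le\mu_w(B_{1/2})+Ce\le\sum_ia_i^2P(G_i)+Ce .
$$
The first equality holds because $a_1\ne a_2$ when both sets are nonempty.

Now let $G\triangle E_1\Subset B_{1/2}$. The pairs $(G\setminus E_2,\,E_2)$ and $(E_1,\,E_2\setminus G)$ are both admissible choices of $(G_1,G_2)$. Since $a_i\ge\delta$, they give
$$
P(E_1)\le P(G\setminus E_2)+Ce,\qquad P(E_2)\le P(E_2\setminus G)+Ce .
$$
Adding these and using (1) yields $P(E_1)\le P(G)+Ce$. The argument for $E_2$ is symmetric. ∎

**Lemma 5.** *There are universal $\tau\in(0,1/32]$ and $\eta\in(0,1]$ with the following property. If $(E_1,E_2)$ splits $u$, $f(0,1)\le\varepsilon_0$ and $e(0,1)\le\eta$, then*
$$
f(0,\tau)\le\varepsilon_0,\qquad e(0,\tau)\le\tfrac12e(0,1).
$$

*Proof.* Consider any sequence $u_k\in\mathcal Q(\kappa_k,\lambda_k)$, split by $(E_{1,k},E_{2,k})$, with $f_k(0,1)\le\varepsilon_0$ and $e_k:=e_k(0,1)\to0$. We show that along a subsequence, for every $\tau\le1/32$,
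$$
\limsup_k f_k(0,\tau)\le C\tau^{1/4},\qquad\limsup_k\frac{e_k(0,\tau)}{e_k}\le C\tau+\tau^{s/2},\tag{10}
$$
with $C$ universal. The lemma then follows by contradiction, once $\tau$ is fixed so that these bounds are less than $\varepsilon_0$ and $1/2$ respectively.

*The sets.* By (3), we may assume that $E_{i,k}\to G_i$ in $L^1(B_1)$. By (8) and (B), each $G_i$ minimizes perimeter in $B_{1/2}$. By the choice of $\varepsilon_0$, it is a regular epigraph. Comparing its graph with the tangent plane at $x'=0$ gives the first bound in (10). Also, (6) and (B) give
$$
\mathcal H^{n-1}(J_{u_k}\cap V)\to0\qquad\text{for }V\Subset B_{1/4}\setminus(\partial G_1\cup\partial G_2).\tag{11}
$$

*The functions.* Let $z_k=v_k/(\kappa_k\sqrt{e_k})$ on $B_{1/4}$. By (6) and (7),
$$
\|\nabla z_k\|_{L^2}+\|z_k\|_{L^{2n/(n-1)}}\le C .
$$
Let $z_k^M$ be the truncation of $z_k$ at the levels $\pm M$. By the Chebyshev and Hölder inequalities, for open $V\subset B_{1/4}$,
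$$
\|z_k-z_k^M\|_{L^2}\le CM^{-\frac1{n-1}},\qquad|Dz_k^M-\nabla z_k\,dx|(V)\le\frac CM+2M\,\mathcal H^{n-1}(J_{u_k}\cap V).\tag{12}
$$
For fixed $M$, the functions $z_k^M$ are therefore bounded in $BV\cap L^\infty$, and so precompact in $L^2$. By the first bound in (12), $(z_k)$ is precompact in $L^2$ as well. Pass to a subsequence with $z_k\to z$ and $\nabla z_k\rightharpoonup\xi$ in $L^2(B_{1/4})$.

Let $k\to\infty$ and then $M\to\infty$ in (12), using (11). This shows that $Dz=\xi\,dx$ away from $\partial G_1\cup\partial G_2$. The sets $G_i\cap B_{1/4}$ are open and disjoint, so they do not meet these boundaries. Hence $\|z\|_{H^1(G_i\cap B_{1/4})}\le C$.

For $\zeta\in C^1_c(B_{1/4})$, (5) gives
$$
\Big|\int_{E_{i,k}}\nabla z_k\cdot\nabla\zeta\Big|\le C\|\zeta\|_{C^1}\sqrt{e_k}\to0 .
$$
So $z$ solves the Neumann problem in each $G_i$. By (C) and the strong convergence, there are constants $t_i$ such that
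$$
\lim_k\tau^{-n-1}\int_{E_{i,k}\cap B_\tau}(z_k-t_i)^2=\tau^{-n-1}\int_{G_i\cap B_\tau}(z-t_i)^2\le C\tau .
$$
Finally, $(\kappa_k\sqrt\tau+\lambda_k\tau^s)^{1/2}\le\tau^{s/2}e_k$, because $s\le1/2$. This proves (10). ∎

Define $\beta\in(0,1/10]$ by $\tau^{2\beta}=1/2$. Given sets $E_1,E_2$, call a ball $B_\rho(x)\subset B_1$ **good** if the rescaled pair splits $u_{x,\rho}$, $f(x,\rho)\le\varepsilon_0$ and $e(x,\rho)\le\eta$.

**Proposition 6.** *Suppose $B_{\rho_0}(x)$ is good for every $x$ in a ball $U$. Then $E_1$ and $E_2$ satisfy (2) in $U$ with $A=C\rho_0^{-2\beta}$, and*
$$
K\cap U=(\partial E_1\cup\partial E_2)\cap U .
$$

*Proof.* Let $x\in U$ and $\rho_j=\tau^j\rho_0$. By Lemma 5, every ball $B_{\rho_j}(x)$ is good, and
$$
e(x,\rho_j)\le2^{-j}=(\rho_j/\rho_0)^{2\beta}.
$$
For $\rho_{j+1}/2<\rho\le\rho_j/2$, inequality (2) now follows from (8) applied to $u_{x,\rho_j}$.

In $U$ we have $\partial^*E_i\subset J_u$, and so $\partial E_i\subset K$. Conversely, let $x$ lie in the open set $U\setminus(\partial E_1\cup\partial E_2)$. Near $x$, either $u=0$ or one of the sets $E_i$ has full measure. In both cases, for large $j$,
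$$
\min_t\rho_j^{-n}\int_{B_{\rho_j}(x)}(u-t)^2\le\kappa^2\rho_j\to0 .
$$
So $x\notin J_u$. This open set therefore misses $J_u$, and hence misses $K$. ∎

## 5. Proof of Theorem 1

Take $\alpha=\beta/2$, and suppose that no $\varepsilon$ works. Rescaling a sequence of counterexamples gives $u_k\in\mathcal Q(\kappa_k,\lambda_k)$ and $\varepsilon_k>0$ with
$$
\kappa_k+\lambda_k+\varepsilon_k\to0,\qquad0\in K_k,\qquad K_k\cap B_1\subset\{|x_n|\le\varepsilon_k\}.
$$
We show that, along a subsequence, the conclusion of the theorem holds for large $k$. Write
$$
B=B_{9/10},\qquad B^\pm=B\cap\{\pm x_n>0\},\qquad D=B\cap\{x_n=0\}.
$$

### Step 1. The blow-up

The function $u_k$ has no jumps in the convex caps $S_k^\pm=B_{19/20}\cap\{\pm x_n>\varepsilon_k\}$. By (3) and Morrey's lemma, $[u_k]_{C^{0,1/2}(S_k^\pm)}\le C\kappa_k$.

Put $b_k^\pm=u_k(0,\pm1/2)$. Extend $(u_k-b_k^\pm)/\kappa_k$ from $S_k^\pm$ to a function $v_k^\pm$ on $\mathbb R^n$ with the same Hölder seminorm. Along a subsequence,
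$$
v_k^\pm\to v^\pm\text{ uniformly on }B_1,\qquad\kappa_k^{-1}\nabla u_k\rightharpoonup\xi\text{ in }L^2(B),
$$
$$
b_k^\pm\to b^\pm,\qquad(b_k^+-b_k^-)/\kappa_k\to d\in[-\infty,\infty].
$$
We have $\xi=\nabla v^\pm$ in $B^\pm$. By (5) with $E=B_1$, $\operatorname{div}\xi=0$ in $B$. In particular, $v^\pm$ is harmonic in $B^\pm$.

Next we control $u_k$ inside the slab $\{|x_n|\le\varepsilon_k\}$. This slab fills at most a fraction $C/N$ of any ball of radius $N\varepsilon_k$. Fix a large universal $N$. By Lemma 3, for a.e. $x\in B$ with $u_k(x)>0$ there is a point $y\in S_k^+\cup S_k^-$ with
$$
|y-x|<N\varepsilon_k,\qquad|u_k(y)-u_k(x)|<\kappa_k\sqrt{N\varepsilon_k}.
$$
Hence $|u_k(x)-b_k^\pm-\kappa_kv_k^\pm(x)|\le C\kappa_k\sqrt{\varepsilon_k}$ for at least one sign.

Assign such a sign to $x$. In a cap, choose the sign of that cap. In the slab, choose $+$ whenever it is allowed. This partitions $B\cap\{u_k>0\}$ into sets $E_k^+$ and $E_k^-$ with
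$$
E_k^\pm\subset\{\pm x_n\ge-\varepsilon_k\},\qquad\Big\|\frac{u_k-b_k^\pm}{\kappa_k}-v^\pm\Big\|_{L^\infty(E_k^\pm)}\to0.\tag{13}
$$
If $b^\pm>0$, then $E_k^\pm\to B^\pm$ in $L^1$. If $b^\pm=0$, then $b_k^\pm=0$ and $E_k^\pm$ is empty for large $k$, because $u_k$ takes no values in $(0,\delta)$.

### Step 2. The limiting jump $d+v^+-v^-$ is not identically zero on $D$

Suppose it is. Then $d$ is finite, so $b^+=b^-$. This common value is positive, since otherwise $u_k=0$ in $B$, contrary to $0\in K_k$.

Define $v=v^+$ on $\overline{B^+}$ and $v=v^--d$ on $\overline{B^-}$. The two definitions agree on $D$. So $v\in H^1(B)$ and $\nabla v=\xi$, and $v$ is harmonic in $B$. By (13), $(u_k-b_k^+)/\kappa_k-v\to0$ uniformly on $B\cap\{u_k>0\}$.

The pair $(\{u_k>0\},\emptyset)$ splits $u_k$. For this pair and fixed $\rho_0\le1/4$, uniformly in $x\in B_{1/4}$,
$$
f_k(x,\rho_0)\to0,\qquad e_k(x,\rho_0)\le C\rho_0\sup_{B_{1/2}}|\nabla v|^2+o(1).
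$$
So all these balls are good if $\rho_0$ is small and $k$ is large.

The sets $\{u_k>0\}$ converge in $L^1(B)$ to the whole ball. By Proposition 6 and (A) with $h=-1$, for large $k$ they have full measure in $B_{1/8}$, and $K_k\cap B_{1/8}=\emptyset$. This contradicts $0\in K_k$.

### Step 3. The function $v^\pm$ vanishes in $B^\pm$

Choose $x_0\in D$ with $d+v^+(x_0)-v^-(x_0)\ne0$. By (13) and the continuity of $v^\pm$, there is a ball $B_\rho(x_0)\Subset B$ such that the rescaled pair $(E_k^+,E_k^-)$ splits $(u_k)_{x_0,\rho}$ for large $k$.

For $0<t<1$, consider the double cone
$$
L_t=\{|x_n|<t(\rho-|x'-x_0'|)\}\subset B_\rho(x_0).
$$
Put $\sigma=\big((b^+)^2+(b^-)^2\big)\mathcal H^{n-1}(D\cap B_\rho(x_0))$.

In $L_t$ we have $\partial^*E_k^\pm\subset J_{u_k}$, and the trace of $u_k$ from inside $E_k^\pm$ tends uniformly to $b^\pm$. Where the two reduced boundaries meet, these are the two traces of $u_k$. Therefore
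$$
\mu_{u_k}(L_t)\ge\sum_\pm(b^\pm)^2P(E_k^\pm;L_t)-o(1).
$$
By lower semicontinuity,
$$
\liminf_kF^{\kappa_k}(u_k;L_t)\ge\int_{L_t}|\xi|^2+\sigma .
$$
On the other hand, comparison with $u_k1_{B_1\setminus L_t}$ gives
$$
F^{\kappa_k}(u_k;L_t)\le\int_{\partial L_t}(\text{outer trace of }u_k)^2\,d\mathcal H^{n-1}+\lambda_k\longrightarrow\sigma\sqrt{1+t^2}.
$$
Thus $\int_{L_t}|\xi|^2\le Ct^2$.

Let $V=B_{\rho/2}(x_0)$. Since $V\cap\{|x_n|<h\}\subset L_{2h/\rho}$, Cauchy–Schwarz gives
$$
\frac1h\int_{V\cap\{|x_n|<h\}}|\xi|=O(\sqrt h)\qquad\text{as }h\to0.\tag{14}
$$
The field $\xi$ is divergence free and curl free in $B^+$. Multiply it by $\min\{1,\max\{x_n,0\}/h\}$ and let $h\to0$. By (14), the field $\xi1_{\{x_n>0\}}$ is divergence free and curl free in all of $V$, in the sense of distributions.

Its components are therefore harmonic in $V$. They vanish in the lower half of $V$, hence in all of $V$. By analyticity, $\nabla v^+=0$ throughout $B^+$. Since $v^+(0,1/2)=0$, we get $v^+=0$ in $B^+$. The same argument gives $v^-=0$ in $B^-$.

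### Step 4. The graphs

Steps 2 and 3 show that $d\ne0$. By the continuity of $v^\pm$, (13) becomes
$$
\|u_k-b_k^\pm\|_{L^\infty(E_k^\pm)}=o(\kappa_k).
$$
Fix $\rho_0\le1/10$ with $\sqrt{\rho_0}<|d|$. For large $k$ and all $x\in B_{4/5}$, the rescaled pair $(E_k^+,E_k^-)$ splits $(u_k)_{x,\rho_0}$. Moreover, $e_k(x,\rho_0)$ and $f_k(x,\rho_0)$ tend to zero uniformly in $x$. So Proposition 6 applies with $U=B_{4/5}$.

For each sign with $b^\pm>0$, (A) now gives
$$
E_k^\pm\cap B_{3/4}=\{\pm(x_n-g_{\pm,k}(x'))>0\}\cap B_{3/4},\qquad g_{\pm,k}\to0\text{ in }C^{1,\alpha}.
$$
At least one of $b^\pm$ is positive, because $0\in K_k$.

- If both are positive, then $g_{-,k}\le g_{+,k}$ on $\{|x'|\le7/10\}$, because $E_k^+$ and $E_k^-$ are disjoint.
- If one of $u_k(0,\pm1/2)$ is zero, the corresponding set is empty. We take both functions equal to the one that is defined.

In either case, Proposition 6 shows that $K_k$ is the union of the two graphs in $B_{3/4}$, and this ball contains $\overline{Q_{1/2}}$. Between the graphs $u_k=0$, since $B\cap\{u_k>0\}=E_k^+\cup E_k^-$.

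Finally, multiply both functions by a fixed smooth cutoff that equals $1$ on $\{|x'|\le1/2\}$ and is supported in $\{|x'|<7/10\}$. The resulting functions are ordered on all of $\mathbb R^{n-1}$, and their norms still tend to zero. This gives every assertion except smoothness.

### Step 5. Smoothness

Fix a large $k$ and undo the scaling. Suppose that $u$ is a local minimizer of $F_1$ and that, say, $u(0,-r/2)=0$. Let $g$ be the function of Step 4 before the cutoff. Work in $B_{3r/4}$, with $\Omega=\{x_n>g(x')\}$, $\Gamma$ the graph of $g$, and $\nu$ the outer normal of $\Omega$.

We know that $u\in H^1(\Omega)$, that $u\ge\delta$ in $\Omega$, and that $u=0$ below $\Gamma$. The variations $u+t\zeta1_\Omega$ show that $u$ is a weak solution of
$$
\Delta u=0\text{ in }\Omega,\qquad\partial_\nu u=-u\text{ on }\Gamma .
$$
By Schauder theory for this problem, if $g\in C^{m,\alpha}$ with $m\ge1$, then $u\in C^{m,\alpha}$ locally up to $\Gamma$. In particular, $u\in C^{1,\alpha}$ up to $\Gamma$.

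For a smooth compactly supported vector field $T$, the variations $u\circ(\mathrm{id}+tT)^{-1}$ give
$$
\int_\Omega\Big[(|\nabla u|^2+\bar C)\operatorname{div}T-2\nabla u\cdot DT\,\nabla u\Big]+\int_\Gamma u^2\operatorname{div}_\Gamma T\,d\mathcal H^{n-1}=0 .
$$
Since $u$ is harmonic, the first integrand is the divergence of $(|\nabla u|^2+\bar C)T-2(T\cdot\nabla u)\nabla u$. Apply the divergence theorem and the Robin condition, with $T=\phi(x')e_n$ near $\Gamma$. We find that, weakly,
$$
-\operatorname{div}\frac{u^2\,\nabla g}{\sqrt{1+|\nabla g|^2}}=|\nabla u|^2+\bar C-2u\,\partial_nu\,\sqrt{1+|\nabla g|^2},
$$
where $u$ and $\nabla u$ are evaluated at $(x',g(x'))$.

Suppose $g\in C^{m,\alpha}$ with $m\ge1$. Then the weight $u^2\ge\delta^2$ is $C^{m,\alpha}$ and the right side is $C^{m-1,\alpha}$. So $\Gamma$ has $C^{m-1,\alpha}$ mean curvature. Difference quotients and Schauder estimates give $g\in C^{m+1,\alpha}$ locally. By induction, $g$ is smooth wherever its graph lies in $B_{3r/4}$. After the cutoff it is smooth on all of $\mathbb R^{n-1}$.

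Thus the whole conclusion holds for large $k$. This contradicts the choice of the sequence and proves Theorem 1. ∎
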